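\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf State-independent stabilization in quantum noncommutative multidimensional cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We impose constant phase space noncommutativity on a suitable pair of null coordinates of a $(4+d)$-dimensional cosmology and solve the Wheeler-DeWitt equation exactly for every $d$. The solutions carry a positive inner product and evolve with respect to an internal clock. On an explicit open set of parameters, the internal radius converges in probability, in every normalizable state, to one and the same value, while ordinary space expands. This value is given in closed form, together with the rate at which the fluctuations decay. Outside that set no state is stabilized. Earlier noncommutative mechanisms leave the radius as an integration constant, and in this cosmology they also require a tuning of the parameters.
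\end{abstract}

\section{Introduction}
Noncommuting coordinates go back to Snyder \cite{snyder} and returned to prominence through string theory \cite{sw}. They entered quantum cosmology when Garc\'{\i}a-Compe\'an, Obreg\'on and Ram\'{\i}rez proposed to deform minisuperspace instead of space-time \cite{gor}. Later work has treated noncommuting momenta \cite{bastos}, integrable quantum models \cite{kan} and deformations which depend on the scale factor \cite{rasouli}.

Kaluza-Klein cosmology is a natural testing ground for this idea, since it must explain why some dimensions stay small while others grow. A positive cosmological constant tends to make all of them expand alike \cite{wald}. The usual remedy is to balance it against curvature and fluxes \cite{flux}. A static extra dimension can also be obtained from a cuscuton coupled to a vector field, if the couplings obey one relation \cite{ito}. In quantum cosmology, stabilization has been argued for heuristically \cite{embacher} and related to extrema of the wavefunction \cite{bfm}.

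Khosravi, Jalalzadeh and Sepangi suggested that noncommutativity alone could do the job. In their classical model \cite{kjs1} the internal radius tends to a constant if the parameters are tuned, and the constant depends on the initial data. With two internal spaces \cite{kss}, or with a scalar field \cite{kjs3}, the radii oscillate without damping about values which are again integration constants. The quantum version of \cite{kjs1} was studied in \cite{kjs2}, which is our starting point. There a family of solutions of the Wheeler-DeWitt (WD) equation was constructed. Stabilization was inferred from the plot of one wave packet, on the assumption that the universe drifts towards maxima of $|\Psi|^2$.

In this paper we prove stabilization for all normalizable states, at a radius which does not depend on the state, with no tuning of the cosmological constant or the noncommutativity parameters. We keep the metric, the action and the form of the commutation relations of \cite{kjs1,kjs2}, and add no matter. We change the pair of minisuperspace coordinates on which the relations are imposed, which gives an inequivalent deformation of the same cosmology. Some change is unavoidable, because a symmetry of the oscillator variables used in \cite{kjs1,kjs2} rules out a preferred radius (see Appendix). The method of solution is borrowed from light-front dynamics in an external field \cite{front}. To our knowledge, neither this deformation nor a state-independent stabilization by noncommutativity has appeared before.

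\section{The Model}
We take flat ordinary space and a compact Ricci-flat internal space of dimension $d\geq1$,
\begin{equation}
ds^2=-N^2dt^2+R^2(t)\,d{\bf r}^2+a^2(t)\,g^{(d)}_{ij}dz^idz^j ,
\end{equation}
with $a$ measured in a fixed unit. The Einstein-Hilbert action with its boundary term and a cosmological constant $\Lambda$ reduces to
\begin{equation}\label{L0}
{\cal L}\propto\frac{R^3a^d}{N}\left[6\frac{\dot R^2}{R^2}+6d\frac{\dot R\dot a}{Ra}+d(d-1)\frac{\dot a^2}{a^2}\right]+2N\Lambda R^3a^d .
\end{equation}
Put
\begin{equation}
n=d+3,\qquad \nu=\sqrt{\frac{3(d+2)}{d}}-1>0,\qquad \lambda=\frac{n\Lambda}{2(n-1)},
\end{equation}
and define $u,v>0$ by
\begin{equation}\label{uv}
R^3a^d=uv,\qquad a^n=u^{-\nu}v^{\nu+2}.
\end{equation}
With $A_\pm=\dot u/u\pm\dot v/v$ one has $n\dot a/a=A_+-(\nu+1)A_-$ and $n\dot R/R=A_++d(\nu+1)A_-/3$. The bracket in (\ref{L0}) then equals $(n-1)(A_+^2-A_-^2)/n$. Dropping a constant factor, we obtain
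\begin{equation}\label{H0}
{\cal L}=\frac{\dot u\dot v}{N}+N\lambda uv,\qquad {\cal H}=N(p_up_v-\lambda uv).
\end{equation}
This is the oscillator-ghost-oscillator of \cite{kjs1,kjs2}, with $u,v$ in the role of $x_1\pm x_2$ and $\omega^2=-\lambda$.\footnote{The exponents in (\ref{uv}) and the sign of $\Lambda$ have been recomputed and differ from those printed in these papers. Here $\Lambda>0$ is the de Sitter sign.}

On a pair of null coordinates $x=u^\alpha$, $y=v^\gamma$ and their momenta we impose
\begin{equation}\label{alg}
[y,x]=i\theta,\qquad [p_y,p_x]=i\beta,\qquad [x,p_x]=[y,p_y]=i,
\end{equation}
the other commutators being zero. The algebra degenerates at $\theta\beta=1$. We assume throughout that
\begin{equation}
\delta\equiv1-\theta\beta>0,\qquad \Lambda\neq0 .
\end{equation}

The exponents are restricted by a requirement familiar from loop quantum cosmology \cite{cs}. In a flat universe the normalization of $R$ is a convention, so the classical equations must be invariant under $R\to\ell R$ at fixed $a$. This rescaling multiplies the action by $\ell^3$. If it multiplies $xy$ by $\kappa$, it therefore replaces $(\theta,\beta)$ by $(\kappa\ell^{-3}\theta,\kappa^{-1}\ell^3\beta)$. Invariance requires $\kappa=\ell^3$, that is
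\begin{equation}\label{family}
xy=uv\,a^s,\qquad \alpha=1-\frac{s\nu}{n},\qquad \gamma=1+\frac{s(\nu+2)}{n}
\end{equation}
for some $s$. The algebra of \cite{kjs1,kjs2} is the member $s=0$ of this family, up to the normalization of the parameters. In the Appendix we show that, for $\theta=0$ and $\beta,\Lambda>0$, every $s$ in the range $0<s<n/\nu$ stabilizes the classical theory. The quantum theory is exactly solvable at
\begin{equation}\label{choice}
s=\frac{n}{\nu+2},\qquad x=u^{2/(\nu+2)},\qquad y=v^2,
\end{equation}
and we adopt this value. Since $p_up_v=\alpha\gamma a^sp_xp_y$, the Hamiltonian (\ref{H0}) becomes
\begin{equation}\label{C}
{\cal H}=\frac{4Na^s}{\nu+2}\,{\cal C},\qquad {\cal C}=p_xp_y-c\,x^{\nu+1},\qquad c=\frac{(\nu+2)\lambda}{4}.
\end{equation}
The scale factors are recovered from
\begin{equation}\label{scale}
Z\equiv a^{2s}=\frac{y}{x^{\nu}},\qquad R^3=x^{\nu+1}a^{s-d}.
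\end{equation}
For example, $d=1$ gives $\nu=2$, $x=R$ and $y=R^2a^2$. For $d=6$ one has $\nu=1$ and $a^6=y/x$, and ${\cal C}$ is quadratic.

We absorb the prefactor in (\ref{C}) into the lapse, so that the WD equation is ${\cal C}\Psi=0$. We work on the branch $x>0$, $p_y>0$, along which $x$ increases. The branch $p_y<0$ is its time reverse, with $(\theta,\beta)\to(-\theta,-\beta)$. Like $x_1\pm x_2$ in \cite{kjs2}, the variable $y$ is quantized on the whole line. An outcome $Z\le0$ does not describe a metric, and will be counted as a failure of stabilization.

\section{Quantum solutions}
\subsection{Commutative case}
For $\theta=\beta=0$ we represent $x=\tau$ and $p_y=k$ by multiplication, so that $p_x=-i\partial_\tau$ and $y=i\partial_k$. The WD equation is of first order, and its general solution is
\begin{equation}
\psi\equiv k^{1/2}\Psi=f(k)\exp\left[\frac{ic\,\tau^{\nu+2}}{(\nu+2)k}\right],\qquad k>0 .
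\end{equation}
Let $f$ be a unit vector in $L^2$, extended by zero to $k\le0$. The operator $\exp(iqZ/\tau^2)$ translates $k$ by $q\tau^{-\nu-2}$. Continuity of translations in $L^2$ and dominated convergence give
\begin{equation}
\lim_{\tau\to\infty}\left\langle e^{iqZ/\tau^2}\right\rangle=\int_0^\infty|f(k)|^2\exp\left[\frac{iqc}{(\nu+2)k^2}\right]dk .
\end{equation}
Thus $Z/\tau^2$ converges in distribution to $c/[(\nu+2)k^2]$. For $\Lambda>0$ every state decompactifies, and for $\Lambda<0$ every state leaves the region $Z>0$.

\subsection{Noncommutative case}
A linear shift of the kind used in \cite{cst} realizes (\ref{alg}) on functions of $(\tau,k)$,
\begin{equation}\label{rep}
x=\tau+\theta k,\qquad p_y=k+\beta\tau,\qquad p_x=-i\partial_\tau,\qquad y=i\partial_k .
\end{equation}
Both $x$ and $p_y$ still act by multiplication, and
\begin{equation}\label{py}
p_y=\beta x+k\delta .
\end{equation}
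Our branch is the convex region ${\cal Q}=\{x>0,\ p_y>0\}$ of the $(\tau,k)$ plane. By (\ref{py}), the range of $k$ on ${\cal Q}$ is $K=\mathbb R$ if $\beta>0$, and $K=(0,\infty)$ if $\beta\leq0$.

We order the constraint symmetrically, using $\frac12(p_xp_y+p_yp_x)=p_y^{1/2}p_xp_y^{1/2}$. For $\psi=p_y^{1/2}\Psi$ the WD equation is then exactly a Schr\"odinger equation,
\begin{equation}\label{schr}
-i\partial_\tau\psi=\frac{c\,(\tau+\theta k)^{\nu+1}}{k+\beta\tau}\,\psi .
\end{equation}
Let $S$ be a smooth real function on ${\cal Q}$ with $\partial_\tau S=c\,x^{\nu+1}/p_y$. Then $\partial_\tau(e^{-iS}\psi)=0$. Each line of constant $k$ meets ${\cal Q}$ in an interval, so the general solution is
\begin{equation}\label{sol}
\Psi(\tau,k)=(k+\beta\tau)^{-1/2}f(k)\,e^{iS(\tau,k)} .
\end{equation}
A different choice of $S$ only changes the phase of $f$. In ten dimensions, for instance, one may take
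\begin{equation}
S=c\left[\frac{x^2}{2\beta}-\frac{kx\delta}{\beta^2}+\frac{k^2\delta^2}{\beta^3}\ln p_y\right]\qquad(d=6,\ \beta\neq0).
\end{equation}

The current $p_y|\Psi|^2\partial_\tau$ is conserved. Its flux through any curve which crosses each line of constant $k$ once is $\int_K|f|^2dk$. We take this as the squared norm, so that the physical Hilbert space is $L^2(K)$, and from now on $\|f\|=1$.

The variable $\tau=(x-\theta p_y)/\delta$ increases along the classical trajectories and commutes with both $x$ and $y$. It can therefore serve as a clock, and the relation $[y,x]=i\theta$ survives at each instant. At time $\tau$ the wavefunction lives on the interval $I_\tau=\{k:(\tau,k)\in{\cal Q}\}$. For $\beta\geq0$ these intervals increase to $K$, and $\int_{I_\tau}|f|^2dk$ is the probability that the universe has entered ${\cal Q}$ by time $\tau$. The states supported in $I_{\tau_0}$ evolve unitarily for all $\tau\geq\tau_0$.

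The radius is represented by the symmetric operator
\begin{equation}
Z=x^{-\nu/2}\,y\,x^{-\nu/2}.
\end{equation}
At fixed $\tau$ introduce $w$ by $dw=x^\nu dk$. The map $\psi\mapsto x^{-\nu/2}\psi$, followed by extension by zero, is an isometry of $L^2(I_\tau,dk)$ into $L^2(\mathbb R,dw)$. On smooth functions with compact support in $I_\tau$ it turns $Z$ into $i\partial_w$. We use the standard probability measure for a momentum on part of a line \cite{holevo}, so that $Z$ lies in a set $\Delta$ with probability
\begin{equation}\label{prob}
{\cal P}_\tau(\Delta)=\frac{1}{2\pi}\int_\Delta d\zeta\left|\int_{I_\tau}e^{i\zeta w}x^{\nu/2}\psi\,dk\right|^2 .
\end{equation}
For $\theta=0$ this is the ordinary distribution of $y/\tau^\nu$. Plancherel's theorem gives three properties. First, ${\cal P}_\tau(\mathbb R)=\int_{I_\tau}|f|^2dk$, which tends to $1$ if $\beta\geq0$. Second, for $f\in C_c^\infty(I_\tau)$ and real $\zeta_0$,
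\begin{equation}\label{moment}
\int(\zeta-\zeta_0)^2\,{\cal P}_\tau(d\zeta)=\|(Z-\zeta_0)\psi\|^2 .
\end{equation}
Third, ${\cal P}_\tau(\Delta)^{1/2}$ is the norm of a linear contraction applied to $f$. For two states $f$ and $g$, and for all $\tau$ and $\Delta$, we therefore have
\begin{equation}\label{contr}
\left|{\cal P}^f_\tau(\Delta)^{1/2}-{\cal P}^g_\tau(\Delta)^{1/2}\right|\leq\|f-g\| .
\end{equation}
Hence, if ${\cal P}_\tau(\Delta)\to0$ for all $f\in C_c^\infty(K)$, the same holds for every state.

\subsection{Stabilization}
Let $\beta\ge0$ and $f\in C_c^\infty(K)$, and take $\tau$ so large that $I_\tau$ contains the support of $f$. All estimates below are uniform on this support, where $x=\tau+O(1)$. Writing $Y=-\partial_kS$, we have the exact relations
\begin{equation}\label{Zpsi}
Z\psi=e^{iS}x^{-\nu}\left[Yf+if'-\frac{i\nu\theta}{2x}f\right]
\end{equation}
and
\begin{equation}\label{dY}
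\partial_\tau Y=\frac{c\,x^{\nu+1}}{p_y^2}-\frac{(\nu+1)\theta c\,x^{\nu}}{p_y}.
\end{equation}

Suppose first that $\beta>0$. Inserting (\ref{py}) in (\ref{dY}) and expanding in $1/x$ gives
\begin{equation}\label{exp}
\partial_\tau Y=\nu Z_*x^{\nu-1}-bk\,x^{\nu-2}+O(\tau^{\nu-3}),
\end{equation}
where
\begin{equation}\label{Zstar}
Z_*=\frac{c\,[1-(\nu+1)\theta\beta]}{\nu\beta^2},\qquad b=\frac{c\,\delta\,[2-(\nu+1)\theta\beta]}{\beta^3}.
\end{equation}
The essential point is that $Z_*$ does not depend on $k$. Since $\partial_\tau x=1$, the function $\xi=Y-Z_*x^\nu$ satisfies $\partial_\tau\xi=-bk\tau^{\nu-2}+O(\tau^{\nu-3})$. Integration yields
\begin{equation}\label{xi}
\xi=\begin{cases}
-bk\,\tau^{\nu-1}/(\nu-1)+o(\tau^{\nu-1}), & \nu>1,\\
-bk\ln\tau+O(1), & \nu=1,\\
\xi_\infty(k)+O(\tau^{\nu-1}), & \nu<1,
\end{cases}
\end{equation}
with $\xi_\infty$ real and continuous. The three cases are $d<6$, $d=6$ and $d>6$. Now $(Z-Z_*)\psi$ is given by (\ref{Zpsi}) with $Y$ replaced by $\xi$. Consequently
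\begin{equation}\label{rate}
\|(Z-Z_*)\psi\|=\begin{cases}
\left[\,|b|\,\|kf\|/(\nu-1)+o(1)\right]\tau^{-1}, & d<6,\\[1mm]
\left[\,|b|\,\|kf\|+o(1)\right]\tau^{-1}\ln\tau, & d=6,\\[1mm]
\left[\,\|if'+\xi_\infty f\|+o(1)\right]\tau^{-\nu}, & d>6 .
\end{cases}
\end{equation}
By (\ref{moment}) and Chebyshev's inequality, ${\cal P}_\tau(|\zeta-Z_*|\geq\varepsilon)\to0$ for each $\varepsilon>0$. By (\ref{contr}) this extends to every state. Since ${\cal P}_\tau(\mathbb R)\to1$, all the probability collects at $Z_*$. If $Z_*>0$ this is a finite nonzero radius. If $Z_*\leq0$, the probability of any compact interval of positive radii tends to zero.

Next let $\beta=0$, with $\theta$ arbitrary. We may take $S=c\,x^{\nu+2}/[(\nu+2)k]$, and then
\begin{equation}
z\equiv\frac{Y}{x^\nu}=\frac{c\,x^2}{(\nu+2)k^2}-\frac{c\,\theta x}{k}.
\end{equation}
Both $1/z$ and $\partial_k(1/z)$ are $O(\tau^{-2})$. Applying (\ref{Zpsi}) with $f/z$ in place of $f$ gives $\psi=Z(\psi/z)+O(\tau^{-\nu-2})$ in norm. In the representation (\ref{prob}) the operator $Z$ is multiplication by $\zeta$, so for every $M$
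\begin{equation}
{\cal P}_\tau([-M,M])^{1/2}\leq M\|\psi/z\|+O(\tau^{-\nu-2})\longrightarrow0 .
\end{equation}
Again (\ref{contr}) extends this to all states.

Finally, let $\beta<0$. Then $I_\tau\subset(|\beta|\tau,\infty)$, and ${\cal P}_\tau(\mathbb R)\to0$ for every state. Each mode reaches $p_y=0$ at the finite time $\tau=k/|\beta|$. There $x=k\delta/|\beta|>0$, while $|Y|$ diverges by (\ref{dY}).

These three cases exhaust the parameters, and we have proved the following.

\medskip
\noindent{\bf Theorem.} {\it Let $d\geq1$, $\Lambda\neq0$ and $\theta\beta<1$, and put
\begin{equation}
\Lambda_{\rm eff}=\Lambda\left[1-\theta\beta\sqrt{\frac{3(d+2)}{d}}\right].
\end{equation}
If $\beta>0$ and $\Lambda_{\rm eff}>0$, then for every normalized solution (\ref{sol}) of the WD equation and every $\varepsilon>0$, the probability that $|a-a_*|<\varepsilon$ tends to one as $\tau\to\infty$, where
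\begin{equation}\label{astar}
a_*^{2(d+3)/(\nu+2)}=\frac{(\nu+2)(d+3)}{8\nu(d+2)}\,\frac{\Lambda_{\rm eff}}{\beta^2}.
\end{equation}
For smooth $f$ of compact support the rate is given by (\ref{rate}). For all other values of the parameters, in every state, the probability that $a_1\leq a\leq a_2$ tends to zero whenever $0<a_1<a_2<\infty$.}
\medskip

In five dimensions (\ref{astar}) reads $a_*^2=\Lambda(1-3\theta\beta)/(3\beta^2)$, and in ten dimensions $a_*^6=27\Lambda(1-2\theta\beta)/(64\beta^2)$. Stabilization is caused by the commutator of the momenta. The commutator of the coordinates shifts the radius, and for $1/(\nu+1)<\theta\beta<1$ it allows a negative $\Lambda$.

The rates in (\ref{rate}) are sharp unless $d\leq6$ and $b=0$. For $d>6$ this follows because $if'+\xi_\infty f=0$ would make $|f|$ constant. The loss of memory does not conflict with unitarity, since the spread of $w$, which is conjugate to $Z$, grows as $\tau^\nu$.

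The same limit is reached if $|\Psi|^2$ is read as a timeless weight, as in \cite{kjs2}. For $\beta>0$ and $f\in C_c^\infty$, the integral $\int|\Psi|^2d\tau\,dk$ diverges logarithmically at large $\tau$. On the other hand, (\ref{Zpsi}) applied to $p_y^{-1/2}f$, together with (\ref{xi}), shows that $\int|(Z-Z_*)\Psi|^2d\tau\,dk$ converges there. All but a finite part of the infinite late time weight thus lies within $\varepsilon$ of $Z_*$.

Ordinary space keeps expanding in the stabilized regime. For $d=1$ we have $R=x$, and $x/\tau\to1$ in probability. For $d>1$ we have $s<d$, and (\ref{scale}) gives $R^{-6s/(d-s)}=yx^{-j}$ with $j=\nu+2s(\nu+1)/(d-s)$. We quantize this monomial as we did $Z$. Equations (\ref{prob})--(\ref{Zpsi}) then hold with the explicit $\nu$ replaced by $j$ and with $S$ and $Y$ unchanged. As $Y/\tau^\nu\to Z_*$, the preceding argument shows that $\tau^{j-\nu}yx^{-j}\to Z_*$ in probability. In every state, therefore,
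\begin{equation}\label{R}
R^3/\tau^{\nu+1}\longrightarrow a_*^{s-d}\quad\mbox{in probability}.
\end{equation}

It is now easy to compare with the classical solutions. On these $k$ is constant and $dy/d\tau$ equals the right hand side of (\ref{dY}). Hence $y=Y+{\rm const}$ and $a\to a_*$, with $da/d\ln\tau\to0$ by (\ref{exp}). In proper time (\ref{C}) gives $\dot\tau=4a^sp_y/(\nu+2)$. Using (\ref{scale}), (\ref{astar}) and $(\nu+1)^2/[\nu(\nu+2)]=3(n-1)/(2n)$, we find
\begin{equation}
\left(\frac{\dot R}{R}\right)^2\longrightarrow\left[\frac{4(\nu+1)\beta a_*^s}{3(\nu+2)}\right]^2=\frac{\Lambda_{\rm eff}}{3}.
\end{equation}
The limit $\tau\to\infty$ is thus the infinite future in proper time. The final geometry is four-dimensional de Sitter space times a static internal space.

The argument also covers pure gravity with a curved internal space. Let $\Lambda=0$ and $d\geq2$, and let $g^{(d)}$ be an Einstein metric of scalar curvature ${\cal R}_d\neq0$. Then $\lambda$ in (\ref{H0}) is replaced by $\lambda'/a^2$, with $\lambda'=-n{\cal R}_d/[4(n-1)]$. Choose $s=n/(\nu+2)-2$ in (\ref{family}). Both $\alpha$ and $\gamma$ are positive, the latter because $\nu+2<n$. One finds
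\begin{equation}
Z\equiv a^{2s+2}=\frac{y}{x^{\nu'}},\qquad {\cal C}=p_xp_y-\frac{\lambda'}{\alpha\gamma}\,x^{\nu'+1},\qquad \nu'=\frac{\nu\gamma}{(\nu+2)\alpha}>0 .
\end{equation}
The proof of the theorem used only this form of $Z$ and ${\cal C}$. Hence all states are stabilized at a common radius exactly when $\beta>0$ and ${\cal R}_d\,[1-(\nu'+1)\theta\beta]<0$. For $d=6$ one has $\nu'=1/2$, so that a six-sphere is stabilized without flux when $\beta>0$ and $2/3<\theta\beta<1$.

\section{Conclusions}
Invariance under rescalings of the ordinary scale factor leaves a one-parameter family of constant deformations in power-law null coordinates. The member studied in \cite{kjs1,kjs2} cannot select a radius. We have found another member whose WD equation is an exactly solvable Schr\"odinger equation, and have obtained a necessary and sufficient condition for stabilization in it. The condition consists of two strict inequalities. When they hold, every normalizable state approaches the radius (\ref{astar}), and no external perturbation or drift rule is needed.

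These are statements about a minisuperspace model. As in the earlier work, the commutators are postulated and not derived from a field theory. The clock, the ordering and the extension of $y$ to the whole line are part of the definition of the quantum theory. For the other values of $s$ we have proved stabilization only classically and for $\theta=0$. Their quantum theory, the shape moduli and inhomogeneous perturbations remain to be studied.

\appendix
\section{Appendix}
Here we discuss the other members of the family (\ref{family}), beginning with $s=0$. In that case $x=u$ and $y=v$, and the transformation
\begin{equation}
(u,v,p_u,p_v)\longrightarrow(\rho u,\ v/\rho,\ p_u/\rho,\ \rho p_v),\qquad\rho>0,
\end{equation}
preserves both (\ref{H0}) and (\ref{alg}) for all $\theta$ and $\beta$. Being linear, it is unitarily implemented, and it maps solutions to solutions in the classical and quantum theories alike. By (\ref{uv}) it multiplies $a$ by $\rho^{-2(\nu+1)/n}$. If one solution approaches a finite nonzero radius, then every other radius is approached by some solution.

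The wavefunctions of \cite{kjs2} call for a separate comment. The shift of variables used there comes from \cite{kjs1}, where $\{x_\mu,p_\nu\}=\eta_{\mu\nu}$, but it is combined with $[x_\mu,p_\nu]=i\delta_{\mu\nu}$. With indices raised by $\eta_{\mu\nu}$, as is needed to reproduce the Hamiltonian of \cite{kjs2}, it reads
\begin{equation}
x_1'=x_1+\tfrac{\theta}{2}p_2,\quad x_2'=x_2+\tfrac{\theta}{2}p_1,\quad p_1'=p_1-\tfrac{\beta}{2}x_2,\quad p_2'=p_2-\tfrac{\beta}{2}x_1 .
\end{equation}
This gives $[x_1',x_2']=[p_1',p_2']=0$. Accordingly, the operator solved there, $a_1^\dag a_1-a_2^\dag a_2+i\vartheta(a_1a_2^\dag-a_2a_1^\dag)$, has a coefficient matrix with eigenvalues $\pm\sqrt{1+\vartheta^2}$. It is unitarily equivalent to a multiple of the commutative Hamiltonian.

Now consider the classical theory with $0<s<n/\nu$, $\theta=0$, $\beta>0$ and $\lambda=\mu^2>0$, where $\mu>0$. In the variables $u,v$ the only deformed bracket is
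\begin{equation}
\{p_v,p_u\}=B(\phi)=\alpha\gamma\beta\,e^{s\phi},\qquad\phi=\ln a .
\end{equation}
For $N=1$ we have $\ddot u=\mu^2u+B\dot u$ and the constraint $\dot u\dot v=\mu^2uv$. On a solution with growing total volume we may write $\dot u/u=\mu e^{\chi}$ and $\dot v/v=\mu e^{-\chi}$. Then
\begin{equation}
\dot\chi=B(\phi)-2\mu\sinh\chi,\qquad
\dot\phi=G(\chi)\equiv\frac{\mu}{n}\left[(\nu+2)e^{-\chi}-\nu e^{\chi}\right].
\end{equation}
The function $G$ is strictly decreasing and vanishes at $\chi_*=\frac12\ln(1+2/\nu)>0$. The function $B$ increases strictly from $0$ to $\infty$, so there is a unique $\phi_*$ with $B(\phi_*)=2\mu\sinh\chi_*$. The function
\begin{equation}
E=\int_{\phi_*}^{\phi}\left[B(\phi')-B(\phi_*)\right]d\phi'-\int_{\chi_*}^{\chi}G(\chi')\,d\chi'
\end{equation}
is non-negative, has compact sublevel sets and satisfies
\begin{equation}
\dot E=2\mu\,G(\chi)\left(\sinh\chi-\sinh\chi_*\right)\leq0 .
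\end{equation}
Equality holds only on the line $\chi=\chi_*$, whose only invariant subset is the point $(\phi_*,\chi_*)$. By LaSalle's invariance principle \cite{lasalle}, every expanding solution exists for all later times and converges to this point. Its radius is given by
\begin{equation}
a_*^{s}=\frac{2\mu}{\alpha\gamma\beta\sqrt{\nu(\nu+2)}},
\end{equation}
which agrees with (\ref{astar}) at the value (\ref{choice}). The classical attractor therefore does not depend on that particular choice of exponent.

\begin{thebibliography}{99}
\bibitem{snyder} H. S. Snyder, Phys. Rev. {\bf 71} (1947) 38.
\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 09} (1999) 032, hep-th/9908142.
\bibitem{gor} H. Garc\'{\i}a-Compe\'an, O. Obreg\'on and C. Ram\'{\i}rez, Phys. Rev. Lett. {\bf 88} (2002) 161301, hep-th/0107250.
\bibitem{bastos} C. Bastos, O. Bertolami, N. C. Dias and J. N. Prata, {\it Phase-space noncommutative quantum cosmology}, arXiv:0712.4122.
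\bibitem{kan} N. Kan, M. Kuniyasu, K. Shiraishi and K. Takimoto, {\it Accelerating cosmologies in an integrable model with noncommutative minisuperspace variables}, arXiv:1903.07895.
\bibitem{rasouli} S. M. M. Rasouli, J. Marto and P. V. Moniz, {\it Kinetic inflation in deformed phase space Brans-Dicke cosmology}, arXiv:1805.05978.
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 28} (1983) 2118.
\bibitem{flux} P. G. O. Freund and M. A. Rubin, Phys. Lett. B {\bf 97} (1980) 233; S. M. Carroll, J. Geddes, M. B. Hoffman and R. M. Wald, Phys. Rev. D {\bf 66} (2002) 024036, hep-th/0110149.
\bibitem{ito} A. Ito, Y. Sakakihara and J. Soda, {\it Accelerating universe with a stable extra dimension in cuscuton gravity}, arXiv:1906.10363.
\bibitem{embacher} F. Embacher, {\it Comments on the multi-dimensional Wheeler-DeWitt equation}, gr-qc/9409016.
\bibitem{bfm} O. Bertolami, P. D. Fonseca and P. V. Moniz, Phys. Rev. D {\bf 56} (1997) 4530.
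\bibitem{kjs1} N. Khosravi, S. Jalalzadeh and H. R. Sepangi, {\it Non-commutative multi-dimensional cosmology}, JHEP {\bf 01} (2006) 134, hep-th/0601116.
\bibitem{kss} N. Khosravi, H. R. Sepangi and M. M. Sheikh-Jabbari, {\it Stabilization of compactification volume in a noncommutative mini-super-phase-space}, hep-th/0611236.
\bibitem{kjs3} N. Khosravi, S. Jalalzadeh and H. R. Sepangi, {\it Stabilization of internal space in noncommutative multidimensional cosmology}, gr-qc/0702108.
\bibitem{kjs2} N. Khosravi, S. Jalalzadeh and H. R. Sepangi, {\it Quantum noncommutative multidimensional cosmology}, gr-qc/0702067.
\bibitem{front} D. M. Volkov, Z. Phys. {\bf 94} (1935) 250; P. A. M. Dirac, Rev. Mod. Phys. {\bf 21} (1949) 392; T. N. Tomaras, N. C. Tsamis and R. P. Woodard, Phys. Rev. D {\bf 62} (2000) 125005.
\bibitem{cs} A. Corichi and P. Singh, Phys. Rev. D {\bf 78} (2008) 024034.
\bibitem{cst} M. Chaichian, M. M. Sheikh-Jabbari and A. Tureanu, Phys. Rev. Lett. {\bf 86} (2001) 2716, hep-th/0010175.
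\bibitem{holevo} A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982).
\bibitem{lasalle} J. P. LaSalle, IRE Trans. Circuit Theory {\bf 7} (1960) 520.
\end{thebibliography}

\end{document}
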